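\documentclass[twocolumn,prd,amssymb,secnumarabic,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\mx{m_\chi}
\def\sx{\sigma_{\chi n}}
\def\RNS{R_{\rm NS}}
\def\MNS{M_{\rm NS}}
\def\TNS{T_{\rm NS}}
\def\MBH{M_{\rm BH}}
\def\NK{N_{\rm K}}
\def\MK{M_{\rm K}}
\def\Cc{\mathcal{C}}

\begin{document}

\title{Hawking heating of neutron stars by weak-scale dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Non-annihilating dark matter can warm an old neutron star by collapsing repeatedly into black holes that evaporate.
For spin-0 dark matter, sensitivities from this effect have been obtained only above $10^4$~GeV, with Bose-Einstein condensation neglected.
We include condensation and extend them down to 8~GeV.
The obstacle at these masses is that single particles thermalize very slowly.
From the quantum Boltzmann equation in the stellar potential, we show that stimulated scattering keeps the mass awaiting collapse below $10^{14}$~g.
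Energy conservation then sets a floor on the temperature of any star that is not being consumed.
A 1000~K neutron star would exclude dark matter-neutron cross sections above $8\times10^{-48}~{\rm cm}^2$ in steady state, and above 1.5 times this value for any timing of the collapses.
The steady-state reach equals that for annihilating dark matter.
It is four times stronger than the usual kinetic heating reach, and up to 40 times stronger than current direct detection limits in the new mass range.
\end{abstract}

\maketitle

\section{Introduction}

An old neutron star (NS) is cold enough that the dark matter (DM) falling into it could set its temperature~\cite{BramanteRaj}.
Captured DM always gives up its kinetic energy~\cite{Baryakhtar}, and annihilating DM gives up its mass as well~\cite{Kouvaris07}.
Saha, Dubey and Raj~\cite{SDR} showed that non-annihilating DM can do the same by forming black holes (BHs) that evaporate.
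Their ``Hawking heating'' improves on kinetic heating by a factor of a few for DM masses $\mx\gtrsim10^4$~GeV at spin 0 and $\mx\gtrsim10^{10}$~GeV at spin 1/2.
They assumed that no Bose-Einstein condensate (BEC) forms, and left the condensed case open.
In this {\em Letter} we treat that case and lower the spin-0 threshold by three orders of magnitude.
Table~\ref{tab:lit} places this work in the literature, and Eq.~\eqref{eq:limit} and Table~\ref{tab:res} contain our results.

\begin{table*}
\begin{tabular}{lccc}
\hline\hline
spin-0 DM & ~~NS destroyed~~ & ~~heating by kinetic energy~~ & heating by mass energy\\
\hline
annihilating, with BEC & \cite{BFK,GhoshDas} & \cite{Baryakhtar} & \cite{GhoshDas}\\
non-annihilating, without BEC & \cite{Goldman,MYZ} & \cite{Baryakhtar} & \cite{SDR}, $\mx\gtrsim10^4$~GeV\\
non-annihilating, with BEC & \cite{MYZ,KT11} & \cite{Baryakhtar} & {\bf this work}, $\mx\gtrsim8$~GeV\\
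\hline
\end{tabular}
\caption{Neutron star probes of spin-0 dark matter.}
\label{tab:lit}
\end{table*}

It is well known that a BEC collapses to a very light BH.
For $\mx$ above 10--100~GeV this BH evaporates, so that limits from NS survival disappear~\cite{MYZ,KT11,BFK,BMP,GGH}.
Kouvaris and Tinyakov~\cite{KT12} argued that multi-TeV bosons produce a succession of such BHs, and mentioned the resulting heating as unobservable.
Recent studies of repeated evaporation concern escaping radiation from much heavier DM~\cite{Dalianis,DalianisIrakleous}, and Ref.~\cite{Dalianis} sets the free-boson BEC aside.
Ghosh and Das~\cite{GhoshDas} obtain heating from a BEC, but through annihilations.
To our knowledge, kinetic heating has been the only NS probe of condensing, non-annihilating DM between the survival limits and $10^4$~GeV.

This gap cannot be closed by inserting the smaller BH mass into the formulae of Ref.~\cite{SDR}.
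There, one BH is burnt per cycle, and a cycle includes the thermalization time $t_{\rm th}$.
With a BEC, $t_{\rm th}$ is about 750 times the time needed to capture one BH's worth of DM, so that Hawking heating would appear negligible.
At the cross sections of interest $t_{\rm th}$ even approaches a Gyr for $\mx=10$~GeV.
We therefore ask instead how much DM the star can store, since whatever it cannot store must enter a BH.
Our main technical result is an upper bound on this amount that assumes neither equilibrium nor stationarity.

\section{Set-up and Signals}

\subsection{Capture, condensation and black hole evolution}
\label{sec:capture}

We consider a scalar with negligible annihilations and self-interactions, and a velocity-independent cross section $\sx$ on neutrons.
We adopt the benchmark of Ref.~\cite{SDR}: $\MNS=1.5\,M_\odot$, $\RNS=10$~km, central density $\rho_c=1.4\times10^{15}$~g/cm$^3$, sound speed $c_s=0.17$, and halo density and speed $\rho_\chi=0.4$~GeV/cm$^3$ and $\bar v=220$~km/s.
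The redshift factor $\sqrt{-g_{tt}}$ is $z_s=0.746$ at the surface, and we take $z_c=0.55$ at the center.
A cold NS is isothermal up to redshift, so a surface temperature $\TNS$ corresponds to a central temperature $T=\TNS z_s/z_c$.
We set $\hbar=c=k_B=1$.

For an optically thin star and $m_n\ll\mx\ll10^6$~GeV, with $m_n$ the neutron mass, the capture rate of Refs.~\cite{BDM,SDR} reduces to its single-scatter term.
The mass captured per unit time at infinity is
\begin{align}
F&=\sqrt{6\pi}\,\frac{\rho_\chi}{\bar v}\,\frac{2G\MNS\RNS}{z_s^2}\,\frac{\sx}{\sigma_{\rm geo}}\nonumber\\
&=5.6\times10^{25}~{\rm GeV/s}\;\frac{\sx}{\sigma_{\rm geo}}\,,
\label{eq:F}
\end{align}
where $\sigma_{\rm geo}=\pi\RNS^2/N_n=1.76\times10^{-45}$~cm$^2$ for $N_n$ neutrons.
Captured particles cool to keV energies in much less than a Myr.
They then feed a central cloud at the steady rate $\Cc=F/(z_c\mx)$ per unit proper time.
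The cloud sits in a harmonic trap of frequency
\begin{equation}
\omega=\sqrt{4\pi G\rho_c/3}=1.30\times10^{-20}~{\rm GeV}.
\end{equation}

In equilibrium the excited levels of the trap hold at most $\zeta(3)(T/\omega)^3$ particles, which is $9\times10^{29}$ at $\TNS=1000$~K.
For $\mx\le10^4$~GeV this is far below the Jeans threshold, so condensation comes first~\cite{KT12,GhoshDas}.
The condensate collapses when it reaches the Kaup limit~\cite{Kaup,KT11},
\begin{equation}
\NK=\frac{0.653}{G\mx^2},\quad
\MK=\frac{0.633}{G\mx}=1.7\times10^{14}\,{\rm g}\,\frac{\rm GeV}{\mx}.
\label{eq:Kaup}
\end{equation}

With dots denoting derivatives in central proper time, the BH evolves as
\begin{equation}
\dot M_{\rm BH}=A\MBH^2-\frac{B}{\MBH^2}+\dot M_{\rm DM},
\label{eq:BH}
\end{equation}
where $\dot M_{\rm DM}\ge0$ is the rate at which it swallows DM.
The Bondi coefficient is $A=\pi\rho_cG^2/c_s^3=1.48\times10^{-28}~{\rm g^{-1}s^{-1}}$.
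For the Hawking coefficient we use $B=4.4\times10^{26}$~g$^3$/s, which counts photons, gluons, neutrinos and $e,\mu,u,d,s$~\cite{MacGibbon}.
This is appropriate near $2\times10^{13}$~g, and $B$ decreases with $\MBH$.

We need two consequences of Eq.~\eqref{eq:BH}.
First, let the BH swallow the entire captured flux, $\dot M_{\rm DM}=F/z_c$, as in Refs.~\cite{MYZ,BFK}.
It still shrinks if $\MBH<M_{\rm max}$, where
\begin{equation}
M_{\rm max}^2=\frac{2B}{F/z_c+\sqrt{(F/z_c)^2+4AB}}\,.
\label{eq:Mmax}
\end{equation}
A steady cycle of formation and evaporation is thus possible when $\MK<M_{\rm max}$.

Second, a BH heavier than $M_d\equiv6\times10^{13}$~g has $\dot M_{\rm BH}\ge0.77A\MBH^2$.
It consumes the star within $(0.77z_cAM_d)^{-1}<9$~Myr.

\subsection{How much dark matter the star can store}
\label{sec:store}

A slow DM particle scatters from momentum $\mathbf p$ to $\mathbf p'$, losing energy $\Delta$, at the rate
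\begin{equation}
d\Gamma=\frac{\pi\sx}{\mu^2}\,
\frac{m_n^2}{\pi q}\,\frac{\Delta}{1-e^{-\Delta/T}}\,\frac{d^3p'}{(2\pi)^3}\,.
\end{equation}
Here $\mu$ is the reduced mass and $q=|\mathbf p-\mathbf p'|$, and we have used the low-energy response of free degenerate neutrons~\cite{RPL,BNR}.
The angular integral gives $\int dq=2\min(p,p')$, so that
\begin{equation}
\frac{d\Gamma}{dE'}=\frac{\kappa\,\Delta}{1-e^{-\Delta/T}}\frac{\min(p,p')}{p},\quad
\kappa\equiv\frac{\sx(\mx+m_n)^2}{2\pi^2\mx}.
\label{eq:rate}
\end{equation}
As a check, in a cold uniform medium a particle of energy $E$ scatters at the rate $4\kappa E^2/15$ and keeps on average $3/7$ of its energy.
Summing the waiting times down to $E=T$ gives $t_{\rm th}=147/(32\kappa T^2)$, which is Eq.~(14) of Ref.~\cite{Robles}.

This $t_{\rm th}$ applies to a single particle.
Our cloud becomes degenerate at energies well above $T$, and scattering into occupied states is then stimulated, as for photons~\cite{ZL} and trapped atoms~\cite{Gardiner}.
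To include this effect we make two approximations.
\begin{enumerate}
\item[(i)] The occupation number $f$ depends only on time and on the orbital energy $E$. This is the usual ergodic approximation~\cite{Luiten}.
\item[(ii)] The trap is that of the star, with density of states $g(E)=E^2/2\omega^3$. The DM's own gravity enters through the rule that the ground state is emptied into a BH whenever its occupation $N_0$ reaches $\NK$.
\end{enumerate}
We multiply Eq.~\eqref{eq:rate} by the local density of states $\mx p/2\pi^2$ and integrate over position.
As in Ref.~\cite{Luiten}, this yields the density of states at the lower of the two energies.
With Bose factors included, the net current from $E$ to $E'=E-\Delta<E$, per $dE\,dE'$, is
\begin{equation}
j=\kappa\,g(E')\,\Delta\left[f_E(1+f_{E'})+b_\Delta(f_E-f_{E'})\right],
\label{eq:j}
\end{equation}
where $b_\Delta=(e^{\Delta/T}-1)^{-1}$.
For the ground state, $g(E')dE'\to1$ and $f_{E'}\to N_0$.
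No level can hold more particles than were ever captured, so $\ln(1+f)\le\Lambda\equiv100$.

Let $N=N_0+\int gf\,dE$ be the number of particles in the cloud at proper age $t$.
In this subsection $T$ will stand for an upper bound on the central temperature during $[t/3,t]$.
Choose an energy $E_1$ and define
\begin{gather}
N_1=\sqrt{\frac{\Lambda\,\Cc E_1}{\kappa\,\omega^3}},\qquad
\epsilon=\frac{64\zeta(3)}{9}\frac{T^3}{E_1^3},\nonumber\\
\Gamma_1=\frac{\kappa E_1^2}{12},\qquad
\tau=\frac{\sqrt2N_1}{\Cc}.
\end{gather}
We will show that, for $t\gg\tau,\Gamma_1^{-1}$,
\begin{align}
(1-2\epsilon)\,N(t)\le{}&\max(\NK,N_1)+(2+\sqrt2)N_1\nonumber\\
&+\frac{\Cc}{\Gamma_1}+\frac{10\pi^2T^2E_1+E_1^3}{30\,\omega^3}.
\label{eq:store}
\end{align}
In our applications $2\epsilon<1/4$, and $\tau$ and $\Gamma_1^{-1}$ are below 1~Myr.
The idea is that a large cloud would make low-lying occupations grow exponentially, which they can do for only $\Lambda$ $e$-folds.

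{\em Choice of time window.}
Let $s$ maximize $N(s)+\Cc s$ on $[0,t]$.
Then $N(t)\le N(s)$, so it suffices to bound $N(s)$.
Since $N(s)\le\Cc s$, we also have $s\ge t/2$.
For every $s'<s$,
\begin{equation}
|N(s')-N(s)|\le\Cc\,(s-s').
\label{eq:lip}
\end{equation}
One direction follows from the choice of $s$, and the other from $\dot N\le\Cc$.
Let a bar denote the average over $[s-\tau,s]$.
Equation~\eqref{eq:lip} implies
\begin{equation}
N(s)\le\bar N+\Cc\tau/2,
\label{eq:avg}
\end{equation}
and that at most $2\Cc\tau/\NK$ collapses occur in this window.

{\em High energies.}
Let $w(E)=(1-E_1/E)^2$ for $E>E_1$, with $w=0$ otherwise, and let $H=\int wgf\,dE$.
Scattering contributes $-\iint[w(E)-w(E')]\,j$ to $\dot H$.
As $w$ is non-decreasing, the terms $f_Ef_{E'}$ and $b_\Delta f_E$ in Eq.~\eqref{eq:j} can only lower $H$, and we drop them.
With $y=E_1/E\le1$, the spontaneous term lowers the weight of a particle at the rate
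\begin{align}
&\kappa E^2\int_0^1dx\,(1-x)x^2\,[w(E)-w(xE)]\nonumber\\
&\quad=\frac{\kappa E^2}{12}\left[(1-y)^2-(1-y)^4\right]\ge\Gamma_1w(E).
\end{align}
The remaining term is thermal up-scattering.
Since $dw/dE\le8/(27E_1)$ and $\int\Delta^2b_\Delta\,d\Delta\le2\zeta(3)T^3$, it contributes at most $\epsilon\Gamma_1N$.
Adding the injection,
\begin{equation}
\dot H\le\Cc-\Gamma_1H+\epsilon\Gamma_1N.
\end{equation}
We integrate from $t/3$, discard the exponentially small initial term, and use Eq.~\eqref{eq:lip}.
The result is $\bar H\le\Cc/\Gamma_1+\epsilon[N(s)+\Cc\tau/2+\Cc/\Gamma_1]$.
If $N(s)<\Cc\tau/2+\Cc/\Gamma_1$, then Eq.~\eqref{eq:store} already holds.
Otherwise,
\begin{equation}
\bar H\le\Cc/\Gamma_1+2\epsilon N(s).
\label{eq:H}
\end{equation}

{\em Low energies.}
Define the gain and loss functions
\begin{align}
a(E)&=\int_E^\infty dE'\,(E'-E)f_{E'},\\
\ell(E)&=N_0E+\int_0^EdE'\,(E-E')\,g(E')(1+f_{E'}).\nonumber
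\end{align}
For $E\gg\omega$, unstimulated scattering into the single ground state is negligible next to that into the continuum.
Equation~\eqref{eq:j} then gives
\begin{equation}
\dot f\ge\kappa\left[(1+f)\,a-f\,\ell/g-f\,\pi^2T^2/3\right].
\end{equation}
Here we dropped the thermal gains, and bounded each of the upward and downward thermal losses using $\int\Delta\,b_\Delta\,d\Delta\le\pi^2T^2/6$.
We divide by $1+f$ and average over the window, during which $\ln(1+f)$ rises by at most $\Lambda$.
This gives an inequality that is linear in the averaged occupations:
\begin{equation}
\bar a-\bar\ell/g\le\theta\equiv\frac{\pi^2T^2}{3}+\frac{\Lambda}{\kappa\tau}.
\label{eq:lin}
\end{equation}
Between collapses, $\ln(1+N_0)$ likewise grows at a rate of at least $\kappa[a(0)-\pi^2T^2/6]$.
The collapses divide the window into at most $1+2\Cc\tau/\NK$ intervals, in each of which it rises by at most $\Lambda$.
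Therefore
\begin{equation}
\bar a(0)\le\theta+\frac{2\Lambda\Cc}{\kappa\NK}=\theta+\frac{2\omega^3N_1^2}{E_1\NK}.
\label{eq:a0}
\end{equation}

Now set $Q(E)=\int_0^EdE'\,(E-E')\,\bar a(E')$ and $Q'=dQ/dE$.
Exchanging the order of integration gives $\int_0^{E_1}a\,dE=\omega^3\int(1-w)gf\,dE$, so that
\begin{equation}
\bar N=\bar H+\bar N_0+Q'(E_1)/\omega^3.
\label{eq:split}
\end{equation}
Because $f=d^2a/dE^2$, two integrations by parts give
\begin{equation}
\bar\ell=\bar N_0E+g\bar a+\frac{3Q-2EQ'+E^4/24}{\omega^3}.
\end{equation}
With $\bar N_0\le\NK$, Eq.~\eqref{eq:lin} becomes
\begin{equation}
2EQ'-3Q\le\omega^3\NK E+\frac{\theta E^2}{2}+\frac{E^4}{24}.
\label{eq:ode}
\end{equation}
The left side equals $2E^{5/2}\,d(QE^{-3/2})/dE$.

Suppose first that $\NK\le N_1$.
We integrate from $E_0=E_1(\NK/N_1)^2$ to $E_1$.
In our applications $E_0>10^5\omega$, so the continuum description is valid.
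Since $\bar a$ is non-increasing, $Q(E_0)\le\bar a(0)E_0^2/2$.
Using Eq.~\eqref{eq:a0}, we find
\begin{equation}
Q(E_1)\le\omega^3(2N_1-\NK)E_1+\frac{\theta E_1^2}{2}+\frac{E_1^4}{120}.
\end{equation}
Inserting this in Eq.~\eqref{eq:ode} gives
\begin{equation}
Q'(E_1)\le\omega^3(3N_1-\NK)+\theta E_1+E_1^3/30.
\end{equation}
If instead $\NK>N_1$, we simply use $Q'(E_1)\le\bar a(0)E_1\le2\omega^3N_1+\theta E_1$.
In both cases,
\begin{align}
\bar N_0+\frac{Q'(E_1)}{\omega^3}\le{}&\max(\NK,N_1)+2N_1\nonumber\\
&+\frac{\theta E_1+E_1^3/30}{\omega^3}.
\label{eq:low}
\end{align}
Finally, $\Lambda E_1/(\kappa\tau\omega^3)+\Cc\tau/2=\sqrt2N_1$.
Equations~\eqref{eq:avg}, \eqref{eq:H}, \eqref{eq:split} and \eqref{eq:low} therefore add up to Eq.~\eqref{eq:store}.

The scaling of $N_1$ is that of an actual solution.
For $T=0$ and $f\gg1$ the stationarity condition is $ga=\ell$, which is solved by $f\propto E^{-5/2}$.
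Setting the flux $\kappa(a\,d\ell/dE-\ell\,da/dE)$ equal to $\Cc$, this cascade holds $\frac34(\Cc E/\kappa\omega^3)^{1/2}$ particles below $E$.

The bound does not depend on the cross section, which enters only through the ratio
\begin{equation}
\frac{\Cc}{\kappa}=\frac{2.9\times10^{20}~{\rm GeV}^4}{(\mx+m_n)^2}.
\end{equation}
We evaluate it in Table~\ref{tab:res}, allowing $\TNS$ to have been as high as 2000~K.
From 8~GeV to 10~TeV the stored mass $\mx N$ is below $9\times10^{13}$~g.

\subsection{Observational signatures}
\label{sec:signal}

Let $U$ be the thermal energy of the NS and $L$ its luminosity, both measured at infinity.
With $T_3=\TNS/1000$~K,
\begin{align}
L&=4\pi\RNS^2z_s^2\sigma_{\rm SB}\TNS^4=0.44~{\rm g/s}\times T_3^4,\nonumber\\
U&\simeq z_s\frac{\pi^2N_nm_n\TNS^2}{2p_F^2}=3.9\times10^{14}~{\rm g}\times T_3^2.
\label{eq:LU}
\end{align}
Here $p_F=0.46$~GeV is the Fermi momentum at the mean density.
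We count only neutrons in $U$, which is conservative for what follows.

Let $X$ be the local energy of the cloud and any BHs, so that $0\le X\le\mx N+\MBH$.
A captured particle deposits $(1-z_c)\mx$ as heat while it sinks, and adds the remaining $z_c\mx$ to $z_cX$.
Evaporation moves energy from $z_cX$ to $U$; as in Ref.~\cite{SDR}, we take its products to be absorbed.
Accretion of baryons only adds to $X$.
Hence, with $t$ now the time at infinity,
\begin{equation}
\frac{d}{dt}(U+z_cX)\ge F-L.
\label{eq:balance}
\end{equation}
If $X$ stays bounded, the long-time average of $L$ is at least $F$.
Thermalization and evaporation delay the heat but do not reduce it, because capture continues during both.

A telescope measures the present luminosity, and we can bound that too.
Let $U_F$ be the thermal energy at which $L=F$, and suppose that $U(t)<U_F$.
The star was born hot, so there is a last time $t_1<t$ at which $U=U_F$.
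On $[t_1,t]$ we have $L\le F$, and Eq.~\eqref{eq:balance} gives
\begin{equation}
U(t)+z_cX(t)\ge U_F+z_cX(t_1)\ge U_F.
\end{equation}
The inequality $U+z_cX\ge U_F$ is trivial if $U(t)\ge U_F$.
Since $L\propto U^2$, in either case
\begin{equation}
F\le L\left(1+\frac{z_cX}{U}\right)^2,
\label{eq:floor}
\end{equation}
where the right side is evaluated at the time of observation.

It remains to bound the BH part of $X$.
If successive collapses merge into a central BH, then $\MBH\le M_d$ unless the star has less than 9~Myr to live.
As is usual for survival limits, we discount the possibility that an old star is seen in this final stage.

If the BHs instead evolve separately, as supposed in Ref.~\cite{SDR}, each shrinks from $\MK$ and lasts less than $8\times10^{12}$~s for $\mx\ge8$~GeV.
Then $X$ is at most the cloud mass one BH lifetime ago plus the mass captured since.
The latter is below $M_d$ for the fluxes considered below.
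Both pictures thus give
\begin{equation}
X\le(\mx N)_{\rm max}+M_d<1.5\times10^{14}~{\rm g}.
\label{eq:X}
\end{equation}

\section{Results}

Suppose that an NS at least 300~Myr old is found to have $\TNS\le1000$~K.
This is the benchmark temperature of Ref.~\cite{SDR} and the age of PSR~J2144$-$3933~\cite{Guillot}; observing prospects are discussed in Ref.~\cite{RSR}.
Setting $F=L$ in Eqs.~\eqref{eq:F} and \eqref{eq:LU} gives the steady-state limit
\begin{equation}
\sx<\sigma_*=7.8\times10^{-48}~{\rm cm}^2\times T_3^4.
\label{eq:limit}
\end{equation}
At this flux $M_{\rm max}=2.2\times10^{13}$~g, and the condition $\MK<M_{\rm max}$ for a steady heating cycle becomes
\begin{equation}
\mx>7.5~{\rm GeV}.
\label{eq:mmin}
\end{equation}
This replaces the threshold of $10^4$~GeV in Ref.~\cite{SDR}.
It rises with the flux, to about 30~GeV for a 2000~K star and about 100~GeV at saturated capture.

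\begin{table}
\begin{tabular}{ccccc}
\hline\hline
$\mx$ [GeV] & $E_1$ [eV] & $Ft_{\rm th}$ [g] & $(\mx N)_{\rm max}$ [g] & $\sigma_{\rm worst}/\sigma_*$\\
\hline
$10$   & 6   & $1.1\times10^{16}$ & $8.2\times10^{13}$ & 1.44\\
$10^2$ & 2.5 & $1.2\times10^{15}$ & $5.6\times10^{13}$ & 1.36\\
$10^3$ & 1.5 & $1.3\times10^{14}$ & $4.1\times10^{13}$ & 1.31\\
$10^4$ & 1   & $1.3\times10^{13}$ & $4.0\times10^{13}$ & 1.30\\
\hline
\end{tabular}
\caption{Stored mass and sensitivity for a 1000~K star.
The third column is the backlog implied by the single-particle $t_{\rm th}$ of Ref.~\cite{SDR}.
The fourth is the upper bound in Eq.~\eqref{eq:store} for the listed $E_1$.
The last is the factor by which Eq.~\eqref{eq:limit} can weaken for the least favorable timing of collapses, from Eqs.~\eqref{eq:floor} and \eqref{eq:X}.}
\label{tab:res}
\end{table}

Without assuming a steady state, Eqs.~\eqref{eq:floor} and \eqref{eq:X} give
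\begin{equation}
\sx<1.5\,\sigma_*\quad{\rm for}\quad8~{\rm GeV}\le\mx\le10^4~{\rm GeV}.
\label{eq:worst}
\end{equation}
Equivalently, near this limit a surviving star is at most 10\% colder than it would be with annihilating DM.
Stimulated scattering is essential to this conclusion at low masses.
At 10~GeV, the single-particle backlog is more than 100 times our bound and far exceeds $U$.

For comparison, kinetic heating as usually computed~\cite{Baryakhtar,SDR} deposits a fraction $1-z_s$ of $F$ and reaches $3.9\,\sigma_*$.
Crediting it with the energy released in sinking to the center improves this to $\sigma_*/(1-z_c)=2.2\,\sigma_*$.
Even our worst case is stronger than both.\footnote{The energy balance of Ref.~\cite{SDR} contains one fewer power of $z_s$ than ours. In that convention all the NS cross sections quoted here are larger by 1.34. We do not count this as an improvement.}
This also shows that Eq.~\eqref{eq:store} is needed only for $F<2.2L$, for which the equilibrium temperature is about 1220~K or less.
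Releasing all of $X$ at once would not raise such a star to 2000~K, so the ceiling assumed in Table~\ref{tab:res} is self-consistent.

At high masses the LZ limit is about $3\times10^{-47}~{\rm cm}^2\,(\mx/{\rm TeV})$~\cite{LZ}.
Equation~\eqref{eq:limit} is stronger above roughly 300~GeV, by a factor of 4 at 1~TeV and 40 at 10~TeV.
Steady Hawking heating can do little better, since the whole captured mass is already being burnt.
Baryons accreted and re-radiated by the BH add a fraction of at most about $AM_{\rm max}^4/B\simeq0.09$.

Predicting a glow, as opposed to setting a limit, also requires the star to survive its first condensation.
This occurs at an age $t_\times\sim10$~Myr, with a stockpile $Ft_\times\sim10^{14}$~g already in place.
Here we have only an estimate.
Suppose that the whole stockpile reaches the BH within one $t_{\rm th}$, evaluated at the condensation temperature.
For $\sx=\sigma_*$ the inflow is then about $600\,(\mx/100~{\rm GeV})^{1/3}$~g/s.
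The Hawking rate $B/\MK^2\simeq160\,(\mx/100~{\rm GeV})^2$~g/s exceeds this for $\mx\gtrsim200$~GeV, which includes the range above 300~GeV where we improve on LZ.
At lower masses survival may depend on the cooling history.
Our limits do not, since an old, cold NS contradicts destruction and heating alike.

\section{Discussion}

Equation~\eqref{eq:floor} rests on energy conservation alone, while Eq.~\eqref{eq:store} was derived within approximations (i) and (ii).
On orbits of energy $E_1$ the enclosed stellar mass exceeds $X$ by more than a factor of ten, so the fixed trap describes them well.
Close to the center, however, the condensate or BH dominates the potential.
There we rely on the standard picture that a growing condensate contracts and collapses~\cite{KT11,KT12,GLT}.
A deeper well relieves Pauli blocking and should speed up the inflow, but we have not proved this.
Equation~\eqref{eq:floor} shows what an error would cost: doubling the stored cloud mass would change the factor 1.5 in Eq.~\eqref{eq:worst} to 1.8.

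Like Ref.~\cite{SDR}, we used the collapse mass of a free boson.
A repulsive quartic coupling $\lambda$ raises it to $0.06\sqrt\lambda\,G^{-3/2}/\mx^2$~\cite{Colpi}, so that Eq.~\eqref{eq:Mmax} requires $\mx\gtrsim3\times10^9\lambda^{1/4}$~GeV.
Our new mass range thus needs extremely weak self-interactions, $\lambda\lesssim10^{-26}$ at 1~TeV.
This restricts model building in the same way as it does for the survival limits on bosons~\cite{BMP,GLT}.
We also assumed that there are no light dark states through which Hawking radiation could escape or heat the cloud~\cite{MYZ,Dalianis}.

Our neutrons were unpaired, as in the usual expression for $t_{\rm th}$.
Pairing would change both the scattering kernel and $U$, and Table~\ref{tab:res} would have to be recomputed.
Quantum effects may suppress accretion below the Bondi rate~\cite{Giffin,Robles}.
Setting $A=0$ moves Eq.~\eqref{eq:mmin} only to 7.2~GeV, but slower accretion prolongs the final stage of a doomed star.
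For $A$ smaller by a factor of 100, a BH fed at the capture rate takes about $\pi/(2\sqrt{z_cAF})\simeq80$~Myr to consume it, which would favor Gyr-old targets.

Finally, Eq.~\eqref{eq:balance} holds for any DM spin and mass.
In the heavy regimes of Ref.~\cite{SDR}, it shows that the mean heating rate is the full captured flux whenever the stored mass is bounded, including where thermalization or evaporation is the slowest step.
It does not appreciably lower the spin-1/2 mass threshold, which is set by degeneracy pressure.

\begin{thebibliography}{99}

\bibitem{BramanteRaj} J.~Bramante and N.~Raj, Phys. Rept. {\bf 1052}, 1 (2024), arXiv:2307.14435.

\bibitem{Baryakhtar} M.~Baryakhtar, J.~Bramante, S.~W.~Li, T.~Linden and N.~Raj, Phys. Rev. Lett. {\bf 119}, 131801 (2017), arXiv:1704.01577.

\bibitem{Kouvaris07} C.~Kouvaris, Phys. Rev. D {\bf 77}, 023006 (2008), arXiv:0708.2362.

\bibitem{SDR} A.~K.~Saha, A.~Dubey and N.~Raj, ``Hawking heating of neutron stars by dark matter,'' arXiv:2511.19599.

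\bibitem{BFK} J.~Bramante, K.~Fukushima and J.~Kumar, Phys. Rev. D {\bf 87}, 055012 (2013), arXiv:1301.0036.

\bibitem{GhoshDas} D.~Ghosh and A.~Das, arXiv:2605.22245.

\bibitem{Goldman} I.~Goldman and S.~Nussinov, Phys. Rev. D {\bf 40}, 3221 (1989).

\bibitem{MYZ} S.~D.~McDermott, H.-B.~Yu and K.~M.~Zurek, Phys. Rev. D {\bf 85}, 023519 (2012), arXiv:1103.5472.

\bibitem{KT11} C.~Kouvaris and P.~Tinyakov, Phys. Rev. Lett. {\bf 107}, 091301 (2011), arXiv:1104.0382.

\bibitem{BMP} N.~F.~Bell, A.~Melatos and K.~Petraki, Phys. Rev. D {\bf 87}, 123507 (2013), arXiv:1301.6811.

\bibitem{GGH} R.~Garani, Y.~Genolini and T.~Hambye, JCAP {\bf 05}, 035 (2019), arXiv:1812.08773.

\bibitem{KT12} C.~Kouvaris and P.~Tinyakov, Phys. Rev. D {\bf 87}, 123537 (2013), arXiv:1212.4075.

\bibitem{Dalianis} I.~Dalianis, arXiv:2607.13755.

\bibitem{DalianisIrakleous} I.~Dalianis and A.~Irakleous, arXiv:2609.24914.

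\bibitem{BDM} J.~Bramante, A.~Delgado and A.~Martin, Phys. Rev. D {\bf 96}, 063002 (2017), arXiv:1703.04043.

\bibitem{Kaup} D.~J.~Kaup, Phys. Rev. {\bf 172}, 1331 (1968); R.~Ruffini and S.~Bonazzola, Phys. Rev. {\bf 187}, 1767 (1969).

\bibitem{MacGibbon} J.~H.~MacGibbon, Phys. Rev. D {\bf 44}, 376 (1991).

\bibitem{RPL} S.~Reddy, M.~Prakash and J.~M.~Lattimer, Phys. Rev. D {\bf 58}, 013009 (1998).

\bibitem{BNR} B.~Bertoni, A.~E.~Nelson and S.~Reddy, Phys. Rev. D {\bf 88}, 123505 (2013), arXiv:1309.1721.

\bibitem{Robles} S.~Robles, D.~Vatsyayan and G.~Busoni, arXiv:2507.22881.

\bibitem{ZL} Ya.~B.~Zel'dovich and E.~V.~Levich, Sov. Phys. JETP {\bf 28}, 1287 (1969).

\bibitem{Gardiner} C.~W.~Gardiner, P.~Zoller, R.~J.~Ballagh and M.~J.~Davis, Phys. Rev. Lett. {\bf 79}, 1793 (1997).

\bibitem{Luiten} O.~J.~Luiten, M.~W.~Reynolds and J.~T.~M.~Walraven, Phys. Rev. A {\bf 53}, 381 (1996).

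\bibitem{Guillot} S.~Guillot {\it et al.}, Astrophys. J. {\bf 874}, 175 (2019), arXiv:1901.07998.

\bibitem{RSR} N.~Raj, P.~Shivanna and G.~N.~Rachh, Phys. Rev. D {\bf 109}, 123040 (2024), arXiv:2403.07496.

\bibitem{LZ} J.~Aalbers {\it et al.} (LZ), Phys. Rev. Lett. {\bf 135}, 011802 (2025), arXiv:2410.17036; we use the high-mass parametrization of N.~Bernal, S.~Mukherjee and J.~Unwin, arXiv:2602.10112.

\bibitem{GLT} R.~Garani, D.~Levkov and P.~Tinyakov, Phys. Rev. D {\bf 105}, 063019 (2022), arXiv:2112.09716.

\bibitem{Colpi} M.~Colpi, S.~L.~Shapiro and I.~Wasserman, Phys. Rev. Lett. {\bf 57}, 2485 (1986).

\bibitem{Giffin} P.~Giffin, J.~Lloyd, S.~D.~McDermott and S.~Profumo, arXiv:2105.06504.

\end{thebibliography}

\end{document}
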